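\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathrm T}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\sH}{\mathsf H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Hamiltonian structure for nonreciprocal and nonlinear media]
{Hamiltonian structure for nonreciprocal and nonlinear dissipative systems with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Figotin and Schenker constructed a Hamiltonian extension for a dissipative medium whose response is linear, symmetric and spectrally regular. We remove these three restrictions. For a linear medium the power dissipation condition alone gives a quadratic extension. For a medium with nonlinear memory we give an explicit non-negative Hamiltonian, with globally well posed dynamics, which reproduces the medium exactly whenever dissipation is strict. Thus such a medium obeys the power dissipation condition if and only if it has a Hamiltonian extension after the addition of any positive linear friction. An example shows that this friction cannot be omitted, so the literal nonlinear analogue of the linear theorem is false. The same Hamiltonian applies to nonlinear instantaneous friction, with a weaker uniqueness statement.
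\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways to obtain friction from Hamilton's equations. Bateman \cite{Bateman} paired the damped system with an amplified mirror copy. This works very generally, but the resulting energy has no lower bound. Lamb \cite{Lamb} attached the system to an infinite string. Then the energy is positive, but the friction is of a very special kind.

Figotin and Schenker \cite{FS} showed how much more can be done in Lamb's way. Their main theorem gives an extension with non-negative quadratic Hamiltonian for a linear time dispersive and dissipative (TDD) system satisfying a power dissipation condition. It requires the susceptibility to be symmetric and its spectral measure to be absolutely continuous. This leaves out gyrotropic and Hall media, lossless resonances, and all nonlinear response.

Power dissipation makes sense for any causal medium, so one may ask whether it always suffices for a non-negative Hamiltonian extension. We show that it does for linear media. For nonlinear media it does not, but it fails by an arbitrarily small margin: strict dissipation suffices.

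\subsection{Dissipative systems}
We use the setting of \cite{FS}. The phase space $V$ and the stress space $H$ are separable real Hilbert spaces. The operator $J$ on $V$ is \emph{symplectic}, meaning $J^\T J=1$ and $J^2=-1$. The impedance $K$ is a closed, densely defined operator from $V$ to $H$. Domains carry their graph norms. As in \cite{FS}, we assume throughout the
\begin{quotation}
{\bf Hamiltonian skew-adjoint condition} (HSC): \emph{$L=KJK^\T$ is skew-adjoint on its natural domain.}
\end{quotation}
A function of time \emph{starts from rest} if it vanishes near $-\infty$. A \emph{force} is a function $\rho\in L^1_{\rm loc}(\R;\D(K))$ starting from rest. The TDD system is
\begin{equation}\label{tdd}
\partial_tu=JK^\T f+\rho,\qquad Ku=f+P,
\end{equation}
where the polarization $P$ is determined by the past of $f$. Put $q(t)=\int_{-\infty}^tf$. A \emph{solution} is a pair $u\in C(\R;\D(K))$, $f\in C(\R;H)$ starting from rest, with the first equation understood as
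\begin{equation}\label{uq}
u(t)=JK^\T q(t)+\int_{-\infty}^t\rho .
\end{equation}
(A constant in $\ker K$ may be added to $u$ everywhere below.)

A \emph{linear medium} is given by
\begin{equation}\label{lin}
P(t)=(\chi*f)(t)=\int_0^\infty\chi(\tau)f(t-\tau)\,\dd\tau .
\end{equation}
Here $\chi$ is strongly measurable with values in the bounded operators $\mathcal B(H)$, and $\ee^{-\epsilon t}\|\chi(t)\|$ is integrable for each $\epsilon>0$. Set $\widehat\chi(\zeta)=\int_0^\infty\ee^{\ii\zeta t}\chi(t)\,\dd t$.
\begin{quotation}
{\bf Power dissipation condition} (PDC): \emph{for $\operatorname{Im}\zeta>0$, the operator $\frac1{2\ii}\{\zeta\widehat\chi(\zeta)-\zeta^*\widehat\chi(\zeta)^\dagger\}$ is non-negative on the complexification $\mathbb CH$.}
\end{quotation}

To describe a \emph{nonlinear medium}, let
\[
X=H^1(\R_+;H),\qquad Y=L^2(\R_+;H),\qquad (S_\sigma\varphi)(s)=\varphi(s+\sigma).
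\]
A prime denotes $\partial_s$. For functions of $s$, unmarked norms and inner products are those of $Y$. A \emph{friction law} is a map $A:X\to Y$ which is Lipschitz on bounded sets, has a Gateaux derivative $DA(\varphi)\in\mathcal B(X,Y)$ at each point, and satisfies
\begin{equation}\label{shift}
A(0)=0,\qquad A(S_\sigma\varphi)=S_\sigma A(\varphi)\quad(\sigma\ge0).
\end{equation}
The last identity expresses causality and time invariance. Indeed, the \emph{histories} $q^t(s)=q(t-s)$ satisfy $S_\sigma q^t=q^{t-\sigma}$. Hence there is a unique $G[f]\in L^2_{\rm loc}(\R;H)$, the friction force, such that
\[
A(q^t)(s)=G[f](t-s).
\]
Given $A$ and a constant $\gamma\ge0$, the material relation is
\begin{equation}\label{nonlin}
P(t)=\int_{-\infty}^t\bigl(\gamma f+G[f]\bigr).
\end{equation}
\begin{quotation}
{\bf Nonlinear power dissipation condition} (NPDC): \emph{for all $\varphi\in X$,}
\[
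W(\varphi):=-\ip{A(\varphi)}{\varphi'}\ge0 .
\]
\end{quotation}
Histories are dense in $X$, and $W(q^t)=\int_{-\infty}^t\ip{G[f]}{f}$. So the NPDC says that the work done against friction is never negative.

We call $A$ \emph{semilinear} if
\begin{equation}\label{semi}
A(\varphi)=-\Gamma\varphi'+M(\varphi),\qquad\Gamma\in\mathcal B(H),
\end{equation}
where each $DM(\varphi)$ extends to a bounded operator on $Y$ and $DM:X\to\mathcal B(Y)$ is Lipschitz on bounded sets. In words, the instantaneous friction $\Gamma f$ is linear, while the memory $M$ may be nonlinear. No smallness, symmetry or monotonicity is required of $M$.

\subsection{Hamiltonian systems}
A \emph{Hamiltonian system} consists of a real Hilbert space $\cV$, a symplectic operator $\cJ$ on it, a Banach space $\cE$ densely and continuously embedded in $\cV$, and a Gateaux differentiable function $\sH:\cE\to\R$. A \emph{weak solution} with forcing $R$ is a continuous path $U$ in $\cE$ such that
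\begin{equation}\label{weak}
\frac{\dd}{\dd t}\ip{\widetilde U}{\cJ U}=-D\sH(U)\widetilde U+\ip{\widetilde U}{\cJ R}\qquad\text{for all }\widetilde U\in\cE,
\end{equation}
in integrated form. The system is \emph{quadratic} if $\sH(U)=\frac12\|\cK U\|^2$ and $\cE=\D(\cK)$, for a closed operator $\cK$ from $\cV$ to a Hilbert space $\cH$ such that $\cL=\cK\cJ\cK^\T$ is skew-adjoint.

\subsection{Hamiltonian extensions}
A \emph{Hamiltonian extension} of \eqref{tdd} is a Hamiltonian system together with an isometry $I_V:V\to\cV$ such that:
\begin{enumerate}
\item[(E1)] $\cJ I_V=I_VJ$ and $\sH\ge0$. For $u\in\D(K)$ we have $I_Vu\in\cE$ and $\sH(I_Vu)=\frac12\|Ku\|^2$.
\item[(E2)] For each force $\rho$ there are a solution $(u,f)$ of \eqref{tdd} and a weak solution $U$ with $R=I_V\rho$, starting from rest, such that
\[
u=I_V^\T U,\qquad \sH(U(t))=\int_{-\infty}^t\ip{K\rho}{f}.
\]
\item[(E3)] No other weak solution with this forcing starts from rest.
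\end{enumerate}
The last identity in (E2) equates the Hamiltonian with the work done by the force. A \emph{quadratic Hamiltonian extension} (QHE) is an extension by a quadratic system such that $\cK I_V=I_HK$ for an isometry $I_H:H\to\cH$.

\begin{theorem}[Linear media]\label{thm:lin}
If $\chi$ satisfies the PDC, then \eqref{tdd}, \eqref{lin} has a QHE. Conversely, if there is a QHE and $K$ has dense range, then $\chi$ satisfies the PDC.
\end{theorem}

\noindent\textit{Remarks}: i.) This is \cite[Theorem 1.1]{FS} without the hypothesis $\chi(t)^\T=\chi(t)$ and without the susceptibility regularity condition. ii.) The converse needs some assumption on $K$: for $K=0$ the system is its own extension, whatever $\chi$ is.
\smallskip

For a nonlinear medium with $\gamma>0$ we use a semi-infinite string, with displacement $\varphi$ and momentum density $\theta$, whose end carries a canonical pair $(p,q)$. Let
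\begin{gather*}
\cV=V\oplus H\oplus H\oplus Y\oplus Y,\qquad
\cJ(u,p,q,\theta,\varphi)=(Ju,-q,p,-\varphi,\theta),\\
\cE=\{(u,p,q,\theta,\varphi)\in\D(K)\oplus H\oplus H\oplus Y\oplus X:\ \varphi(0)=q\},
\end{gather*}
let $I_V$ be the inclusion of the first summand, and set
\begin{equation}\label{H}
\sH=\frac12\|Ku+p\|^2+\frac1{2\gamma}\|\theta-A(\varphi)\|^2+\frac\gamma2\|\varphi'\|^2+W(\varphi).
\end{equation}
The friction law enters as a vector potential for the string, and the work as a scalar potential.

\begin{theorem}[Nonlinear media]\label{thm:main}
Let $A$ be a semilinear friction law.
\begin{enumerate}
\item[(a)] If $A$ satisfies the NPDC and $\gamma>0$, then \eqref{H} is a Hamiltonian extension of \eqref{tdd}, \eqref{nonlin}. Moreover, for every force and every initial state in $\cE$ there is a unique weak solution on all of $\R$. It depends continuously on the initial state, and $\sH$ is conserved when $\rho=0$.
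\item[(b)] If $K$ has dense range and \eqref{tdd}, \eqref{nonlin} has a Hamiltonian extension for every $\gamma>0$, then $A$ satisfies the NPDC.
\end{enumerate}
\end{theorem}

Part (a) involves no approximation. It applies as it stands to any semilinear medium which is \emph{strictly} dissipative, in the sense that $\int_{-\infty}^t\ip{\partial_tP}{f}\ge\gamma\int_{-\infty}^t\|f\|^2$ for some $\gamma>0$. The range of $\gamma$ is optimal.

\begin{theorem}[Failure at $\gamma=0$]\label{thm:no}
There is a semilinear friction law satisfying the NPDC, with $V=\R^2$ and $H=\R$, for which \eqref{tdd}, \eqref{nonlin} with $\gamma=0$ has no Hamiltonian extension.
\end{theorem}

For a general law, the string equation is quasilinear. Write
\begin{equation}\label{vwa}
f=Ku+p,\qquad v=-\varphi',\qquad w=\gamma^{-1}(\theta-A(\varphi)),\qquad a=w-v .
\end{equation}
Thus $w$ is the velocity of the string and $a$ is its incoming wave. Call a weak solution \emph{regular} if $a\in L^2_{\rm loc}(\R;X)$. The smallest instantaneous differential friction is
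\begin{equation}\label{mu}
\mu(\varphi)=\lim_{\epsilon\downarrow0}\,\inf\bigl\{-\ip{DA(\varphi)\psi}{\psi'}:\ \psi\in X,\ \operatorname{supp}\psi\subset[0,\epsilon],\ \|\psi'\|=1\bigr\}.
\end{equation}

\begin{theorem}[General friction laws]\label{thm:gen}
Let $A$ be any friction law.
\begin{enumerate}
\item[(a)] If $A$ satisfies the NPDC and $\gamma>0$, then \eqref{H} satisfies \emph{(E1)} and \emph{(E2)}, with a solution $U$ for which $a=0$.
\item[(b)] If in addition $\mu\ge-\gamma/2$ on $X$, then $U$ is the only regular weak solution starting from rest.
\item[(c)] If $K$ has dense range and for each $\gamma>0$ some Hamiltonian system satisfies \emph{(E1)} and \emph{(E2)}, then $A$ satisfies the NPDC.
\end{enumerate}
\end{theorem}

\noindent\textit{Remarks}: i.) The constant $-\gamma/2$ is sharp for \eqref{H}; see \S\ref{sec:inst}. ii.) Outside the semilinear class we do not prove uniqueness among all weak solutions, nor existence for arbitrary initial states of the string.

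\subsection{Relation with the previous literature}

\subsubsection{Linear media}
Conservative extensions without a symplectic structure were constructed in \cite{FS05} by dilation theory, which we also use. The possibility of dropping the regularity condition by Naimark's theorem is pointed out in \cite[Section 5]{FS}, for symmetric $\chi$ and without details. For Maxwell's equations, nonreciprocal media have been treated at a formal level by Horsley \cite{Horsley} and by Buhmann, Butcher and Scheel \cite{BBS}. Theorem \ref{thm:lin} adds a rigorous statement for all $K$ and $\chi$, including skew-adjointness of the extended generator. Approximation by finite dimensional lossless systems is studied in \cite{SDD}.

\subsubsection{Nonlinear media}
The bath models of Zwanzig \cite{Zwanzig} and of \cite[Appendix C]{FS} allow a nonlinear system, but the friction is linear in the velocity. In nonlinear optics one usually posits an anharmonic model and computes its susceptibilities, as in \cite{Kashef}. Here the response is prescribed and the Hamiltonian is the unknown. Doubling the variables \cite{Bateman,Galley} handles general forces but gives up positivity.

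The closest nonlinear result we know is due to Montgomery-Smith \cite{MS}. He realizes the friction derived from a Rayleigh dissipation function by a wave on a half line. That friction may be nonlinear, but it is instantaneous and is a gradient in the velocity. The laws considered here need have neither property.

\subsubsection{Sources of the method}
Taking the history as the state and the supplied work as the energy is standard for materials with memory and for dissipative control systems \cite{Coleman,Willems}. The Lagrangian \eqref{Lag} below is Ma\~n\'e's Lagrangian \cite{Mane} for the shift of histories, plus a magnetic term. The use of a one-form that is positive along a flow, in order to embed the flow in a mechanical system, appears in Tao \cite{Tao}.

\subsection{Organization of the paper}
Section \ref{sec:formal} explains \eqref{H} by a formal computation, on which the proofs do not depend. Section \ref{sec:ex} gives examples and proves Theorem \ref{thm:no}. Section \ref{sec:precise} proves Theorems \ref{thm:lin}, \ref{thm:main} and \ref{thm:gen}.

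\section{Formal construction of the nonlinear string}\label{sec:formal}

When the end of Lamb's string follows $q(t)$, the string takes the shape $\varphi(s,t)=q(t-s)$. It therefore holds a copy of the history, and $A(\varphi)$ is a record of past friction forces. We would like to feed this record back to the end point without disturbing the outgoing wave. To do so we couple it to $a=\partial_t\varphi+\varphi'$, which vanishes on outgoing waves:
\begin{equation}\label{Lag}
\mathsf L_{\rm str}=\frac\gamma2\bigl(\|\partial_t\varphi\|^2-\|\varphi'\|^2\bigr)+\ip{A(\varphi)}{\partial_t\varphi+\varphi'}.
\end{equation}
By \eqref{shift}, $(\partial_t+\partial_s)A(\varphi)=DA(\varphi)a$. So for $s>0$ the Euler--Lagrange equation reads
\[
\gamma(\partial_t-\partial_s)a+\bigl(DA(\varphi)-DA(\varphi)^\T\bigr)a=0 .
\]
It is homogeneous in $a$, so every outgoing wave remains a solution. The tension of such a wave at $s=0$, however, has changed from $\gamma f$ to $\gamma f+G[f]$. This is the material relation \eqref{nonlin}.

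The Legendre transform of \eqref{Lag} gives the last three terms of \eqref{H}. The NPDC is exactly the statement that the last of them is non-negative.

\section{Examples}\label{sec:ex}

By the \emph{free particle} we mean $V=\R^2$, $H=\R$, $J(u_1,u_2)=(-u_2,u_1)$ and $Ku=u_1$. For $\rho=(r,0)$, the system \eqref{tdd}, \eqref{nonlin} then reduces to
\begin{equation}\label{particle}
u_2=q,\qquad \ddot q+\gamma\dot q+G[\dot q]=r .
\end{equation}

\subsection{Nonlinear memory}
Let $\nu_1,\dots,\nu_k$ be finite signed measures on $[0,\infty)$. Let $N:H^k\to H$ vanish at $0$ and have a derivative which is Lipschitz on bounded sets. Then
\[
G[f](t)=\Gamma f(t)+N\Bigl(\int q(t-\tau)\,\nu_1(\dd\tau),\dots,\int q(t-\tau)\,\nu_k(\dd\tau)\Bigr)
\]
is semilinear, because the operators $\int S_\tau\,\nu_j(\dd\tau)$ are bounded on $X$ and $Y$, and $X\subset L^\infty$. The arguments of $N$ may include delayed values of $q$, and convolutions $\kappa*f$ with $\kappa$ of bounded variation. For instance, by Young's inequality, $\Gamma f+N(\kappa*f)$ satisfies the NPDC if $\|N(x)\|\le c\|x\|$ and $\Gamma+\Gamma^\T\ge2c\|\kappa\|_{L^1}$.

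\subsection{Instantaneous friction}\label{sec:inst}
Let $g:H\to H$ be Lipschitz and Gateaux differentiable, with $g(0)=0$ and $\ip{g(x)}{x}\ge0$. Then $A(\varphi)=g(-\varphi')$ is a friction law satisfying the NPDC, and $G[f]=g(f)$. This includes Lipschitz $C^1$ conductivities acting pointwise in space in Maxwell's equations. If $g$ is monotone then $\mu\ge0$, whether or not $g$ is a gradient. Adding a memory term $M$ as in \eqref{semi} does not change $\mu$.

To see that $-\gamma/2$ is sharp, take the free particle and $\gamma/2<\kappa<\gamma$. Let $g$ be smooth, with slope $\ge-\kappa$ everywhere and slope $-\kappa$ near $1$. Where $v$ is near $1$, the string equations \eqref{W2}, \eqref{W3} below reduce to $\partial_ta+ca'=0$, with $c=2\kappa/\gamma-1\in(0,1)$. Let $f$ be smooth, start from rest, and equal $1$ for $t\ge0$. For small nonzero $h\in C_c^\infty(1,2)$,
\[
\varphi(s,t)=q(t-s)+h(t-s/c)-h(t-s)
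\]
solves the string equations for $s>0$, and $\varphi(0,t)=q(t)$. Define $p$ by the boundary term in \eqref{W3}, and put $u=(f-p,q)$ and $\rho=(\dot f-\dot p,0)$. This is a regular solution starting from rest with $a\ne0$.

\subsection{A passive medium with no Hamiltonian extension}
A Hamiltonian system at its minimum energy does not move, so it cannot measure the passage of time. A passive nonlinear medium can do so without absorbing any work.

\begin{proof}[Proof of Theorem \ref{thm:no}]
Take the free particle. Let $\alpha(x)=\ee^{-1/x}$ for $x>0$ and $\alpha(x)=0$ otherwise, and let $\beta=\dd\alpha/\dd x$. Put
\[
A(\varphi)(s)=\beta(\varphi(s))\int_0^\infty\ee^{-\tau}\alpha(-\varphi(s+\tau))\,\dd\tau .
\]
Since $\alpha$ is smooth and $X\subset L^\infty$, this is a semilinear law with $\Gamma=0$. We have $G=k\,\beta(q)$, where $k\ge0$ solves $\dot k=-k+\alpha(-q)$. As $\alpha(q)\alpha(-q)=0$, integration by parts gives
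\[
\int_{-\infty}^tG\dot q=k(t)\alpha(q(t))+\int_{-\infty}^tk\,\alpha(q)\ge0 .
\]
So the NPDC holds.

Choose nonzero smooth functions $q_1\le0$ and $q_2\ge0$, supported in $(0,1)$ and $(2,3)$ respectively. For $d\ge0$, the path $q_1+q_2(\cdot-d)$ has friction force
\begin{equation}\label{Gd}
c\,\ee^{-t}\beta(q_2(t-d)),\qquad c=\int_0^1\ee^\tau\alpha(-q_1(\tau))\,\dd\tau>0 .
\end{equation}
Put $r_1=\ddot q_1$ and $r_2=\ddot q_2+c\,\ee^{-t}\beta(q_2)$. Then $q_1+q_2$ solves \eqref{particle} with $\gamma=0$ and $r=r_1+r_2$. It is the only solution, by Lemma \ref{lem:tdd} below.

Suppose there is an extension, and let $U$ be the weak solution for this force. By (E2), $\sH(U(3/2))=\int\ddot q_1\dot q_1=0$. Since $\sH\ge0$, it follows that $D\sH(U(3/2))=0$. We may therefore insert a pause. The path equal to $U(t)$ for $t\le3/2$, to $U(3/2)$ on $[3/2,5/2]$, and to $U(t-1)$ for $t\ge5/2$ is a weak solution for $r=r_1+r_2(\cdot-1)$.

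By (E2) and (E3), $q_1+q_2(\cdot-1)$ solves \eqref{particle} with this $r$. Its friction force is then $c\,\ee^{-(t-1)}\beta(q_2(t-1))$, which contradicts \eqref{Gd} with $d=1$.
\end{proof}

\section{Precise formulation of the constructions}\label{sec:precise}

\subsection{Linear evolution}
We use three standard facts.

First, let $\cL$ be skew-adjoint and $r\in L^1_{\rm loc}$. The equation $F(t)=F^0+\cL\int_{t_0}^tF+\int_{t_0}^tr$ has exactly one continuous solution (see \cite{Ball}), and it satisfies
\begin{equation}\label{duh}
\begin{gathered}
F(t)=\ee^{(t-t_0)\cL}F^0+\int_{t_0}^t\ee^{(t-\tau)\cL}r(\tau)\,\dd\tau,\\
\tfrac12\|F(t)\|^2=\tfrac12\|F^0\|^2+\int_{t_0}^t\ip Fr .
\end{gathered}
\end{equation}
Second, an antisymmetric operator $\cL$ with $1-\cL$ and $1+\cL$ onto is densely defined and skew-adjoint. It then has no proper antisymmetric extension. Note that an operator of the form $\cK\cJ\cK^\T$ is always antisymmetric. Third, if $Z$ is bounded and $Z+Z^\T\ge c>0$, then $Z\pm L$ are boundedly invertible.

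\begin{lemma}[cf.\ {\cite[Theorems 5.1 and 5.2]{FS}}]\label{lem:quad}
For a quadratic system, $U^0\in\cE$ and $R\in L^1_{\rm loc}(\R;\cE)$, there is a unique weak solution with $U(t_0)=U^0$. The stress $F=\cK U$ is given by \eqref{duh} with $F^0=\cK U^0$ and $r=\cK R$, and
\begin{gather}
U(t)=U^0+\int_{t_0}^tR+\cJ\cK^\T\int_{t_0}^tF,\label{UF}\\
\|U(t)\|_\cE\le C(1+|t-t_0|)\Bigl(\|U^0\|_\cE+\Bigl|\int_{t_0}^t\|R\|_\cE\Bigr|\Bigr).\label{est}
\end{gather}
\end{lemma}
\begin{proof}
By the definition of $\cK^\T$, the integrated form of \eqref{weak} is \eqref{UF} with $F=\cK U$. Applying $\cK$ gives the equation solved by \eqref{duh}. Conversely, if $F$ solves that equation, then \eqref{UF} defines $U(t)\in\cE$ with $\cK U=F$. By the closed graph theorem $\cK^\T:\D(\cL)\to\cV$ is bounded. This gives continuity and \eqref{est}.
\end{proof}

In the same way, solutions of \eqref{tdd} correspond through \eqref{uq} to continuous $f$, starting from rest, with
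\begin{equation}\label{feq}
q(t)\in\D(L),\qquad f(t)+P(t)=Lq(t)+\int_{-\infty}^tK\rho .
\end{equation}

\subsection{Quadratic extension of a linear medium}
In this subsection $\check h(z)=\int\ee^{-zt}h(t)\,\dd t$, and $Z(z)=z+z\check\chi(z)$. Writing $\operatorname{Re}$ for the Hermitian part, the PDC becomes
\begin{equation}\label{Z}
\operatorname{Re}Z(z)\ge\operatorname{Re}z\qquad(\operatorname{Re}z>0).
\end{equation}
We need the following consequence of the Nevanlinna representation and Naimark's dilation theorem \cite{AG}. \emph{Let $m$ be an analytic $\mathcal B(\mathbb CH)$-valued function on $\operatorname{Re}z>0$, with $\operatorname{Re}m\ge0$ and $zm(z)\to1$ as $z\to+\infty$. Then $m(z)=I^\dagger(z-\ii\Omega)^{-1}I$ for a self-adjoint operator $\Omega$ on a complex Hilbert space $\cH$ and an isometry $I:\mathbb CH\to\cH$.}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
\emph{Step 1: the medium alone.} Assume \eqref{Z}. Since $\|\check\chi(z)\|\to0$ as $z\to+\infty$, the quoted result applies to $m=Z^{-1}$. Regard $\cH$ as a real Hilbert space, restrict $I$ to $H$, and put $\cL_1=\ii\Omega$. Then
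\begin{equation}\label{comp}
I^\T(z-\cL_1)^{-1}I=Z(z)^{-1}
\end{equation}
for real $z>0$. By transposition this holds also for $z<0$, if we set $Z(z)=-Z(-z)^\T$ there.

Let $B=|\Omega|^{1/2}$ and $J_1=\ii\operatorname{sgn}\Omega$, with $\operatorname{sgn}0=1$. Then $J_1$ is symplectic and $\cL_1=BJ_1B$.

\emph{Step 2: the generator.} Define the antisymmetric operator
\[
\cL=\cL_1+ILI^\T,\qquad\D(\cL)=\{F\in\D(\cL_1):I^\T F\in\D(L)\}.
\]
For real $z\ne0$ and $\Phi\in\cH$, write $Z=Z(z)$ and $T=(z-\cL_1)^{-1}$, and put
\[
g=(Z-L)^{-1}ZI^\T T\Phi,\qquad F=T(\Phi+ILg).
\]
By \eqref{comp}, $I^\T F=Z^{-1}(Z-L)g+Z^{-1}Lg=g$. Hence $F\in\D(\cL)$ and $(z-\cL)F=\Phi$. So $\cL$ is skew-adjoint. Taking $\Phi$ in the range of $I$ gives
\begin{equation}\label{comp2}
I^\T(z-\cL)^{-1}I=(Z(z)-L)^{-1}\qquad(z>0).
\end{equation}

\emph{Step 3: the symplectic structure.} Let $\cV=V\oplus\cH$, $\cJ=J\oplus J_1$, $I_Vu=(u,0)$ and $I_H=I$. The operator $F\mapsto(K^\T I^\T F,BF)$ is closed on its natural domain. That domain contains $\D(\cL)$, so it is dense. Let $\cK$ be the transpose of this operator. Then $\cK^\T F=(K^\T I^\T F,BF)$, and
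\[
\cK(u,y)=IKu+By\qquad\text{for }u\in\D(K),\ y\in\D(B).
\]
Thus $\cK\cJ\cK^\T$ extends $\cL$, and therefore equals $\cL$.

Also $\cK I_V$ extends $IK$. To see that they are equal, let $(u,0)\in\D(\cK)$. For $g\in\D(K^\T)$ put $F_g=(1-\cL_1)^{-1}IZ(1)g$. Then $I^\T F_g=g$, so $\ip{u}{K^\T g}=\ip{\cK(u,0)}{F_g}$ is a bounded functional of $g$. Hence $u\in\D(K)$.

\emph{Step 4: the dynamics.} Property (E1) is clear, and (E3) follows from Lemma \ref{lem:quad}. Let $U$ be the weak solution starting from rest, and put $F=\cK U$, $f=I^\T F$ and $u=I_V^\T U$. Then \eqref{UF} gives \eqref{uq}, and \eqref{duh} gives the energy identity in (E2).

It remains to check \eqref{feq}. By causality we may assume that $\rho$ has compact support. Then $F$ is bounded, and $\int_{-\infty}^tF$ is continuous and of at most linear growth in $\D(\cL)$. By the closed graph theorem $LI^\T$ is bounded on $\D(\cL)$, so the same is true of $q$ in $\D(L)$. By \eqref{duh} and \eqref{comp2}, $(Z(z)-L)\check f(z)=K\check\rho(z)$ for $z>0$. After division by $z$, this is the Laplace transform of \eqref{feq}. So (E2) holds.

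The solution of \eqref{feq} is moreover unique. Suppose $\rho=0$, fix $t_1$, and let $q_1$ be $q$ times a smooth cutoff which equals $1$ for $t\le t_1$ and $0$ for large $t$. Then $r=\dot q_1+\chi*\dot q_1-Lq_1$ vanishes for $t\le t_1$, and $(Z-L)\check q_1=\check r$. By \eqref{comp2},
\[
q_1(t)=\int_{-\infty}^tI^\T\ee^{(t-\tau)\cL}Ir(\tau)\,\dd\tau ,
\]
which vanishes for $t\le t_1$.

\emph{Step 5: the converse.} Suppose we have a QHE and $K$ has dense range. Put $Q(z)=I_H^\T(z-\cL)^{-1}I_H$. Testing \eqref{weak} with $I_V\widetilde u$ and comparing with \eqref{uq} gives $\ip{K\widetilde u}{f}=\ip{I_HK\widetilde u}{\cK U}$ for all $\widetilde u\in\D(K)$. So $f=I_H^\T\cK U$.

For compactly supported $\rho$ it follows that $f$ is bounded and $\check f=QK\check\rho$. On the other hand, \eqref{feq} gives $(Z-L)\check f=K\check\rho$. For large real $z$ we have $\|\check\chi(z)\|<1$, so $Z-L$ is boundedly invertible, and $Q=(Z-L)^{-1}$ by density. By analytic continuation,
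\[
Q(z)(Z(z)-L)g=g\qquad(\operatorname{Re}z>0,\ g\in\mathbb C\D(L)).
\]
Let $F=(z-\cL)^{-1}I_H(Z(z)-L)g$. Then $I_H^\T F=g$, and
\[
\operatorname{Re}\ip{g}{Z(z)g}=\operatorname{Re}\ip{F}{(z-\cL)F}=\operatorname{Re}z\,\|F\|^2\ge\operatorname{Re}z\,\|g\|^2 .
\]
This is \eqref{Z}.
\end{proof}

\subsection{Dissipative dynamics of a nonlinear medium}
From now on the material relation is \eqref{nonlin}. By \eqref{duh}, equation \eqref{feq} is equivalent to
\begin{equation}\label{mild}
f(t)=\int_{-\infty}^t\ee^{(t-\tau)L}\bigl(r-\gamma f-G[f]\bigr)(\tau)\,\dd\tau
\end{equation}
with $r=K\rho$.

\begin{lemma}\label{lem:tdd}
Let $A$ be a friction law and $\gamma\ge0$. Let $f_1,f_2$ solve \eqref{mild} up to time $t_1$ with data $r_1,r_2$. Suppose all four vanish before $t_0$ and $\|f_j\|\le b$. Then
\[
\sup_{t\le t_1}\|f_1(t)-f_2(t)\|\le C(b,t_1-t_0)\,\|r_1-r_2\|_{L^1(t_0,t_1)}.
\]
In particular solutions are unique. Under the NPDC, a solution exists on $\R$ for each $r\in L^1_{\rm loc}(\R;H)$ starting from rest.
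\end{lemma}
\begin{proof}
For $t\le t_1$, the norm of $q^t$ in $X$ is at most $C\|f\|_{L^2(t_0,t)}$. Hence, for any two functions bounded by $b$ and vanishing before $t_0$,
\begin{equation}\label{lip}
\|G[f_1]-G[f_2]\|_{L^2(t_0,t)}\le C\|f_1-f_2\|_{L^2(t_0,t)} .
\end{equation}
For solutions this gives
\[
\|f_1(t)-f_2(t)\|^2\le2\|r_1-r_2\|_{L^1}^2+C\int_{t_0}^t\|f_1-f_2\|^2,
\]
and Gronwall's inequality proves the estimate.

By \eqref{lip} and the contraction principle, a solution can be continued as long as it stays bounded. Under the NPDC, \eqref{duh} gives $\frac12\|f(t)\|^2\le\int_{t_0}^t\ip fr$. Hence $\|f(t)\|\le2\|r\|_{L^1(t_0,t)}$, and the solution is global.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}(b) and \ref{thm:gen}(c)]
Fix $\gamma>0$ and $f\in C^1_c((t_0,t_1);\D(L))$. Then $f$ solves \eqref{mild} with $r=\dot f-Lf+\gamma f+G[f]$. As $K$ has dense range, there are forces $\rho_n$ supported in $[t_0,t_1]$ with $K\rho_n\to r$ in $L^1(t_0,t_1)$. Let $f_n$ be the solutions given by (E2).

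Apply Lemma \ref{lem:tdd} with $b=\sup\|f\|+1$, up to the first time at which $\|f_n\|=b$. For large $n$ the estimate shows that there is no such time in $[t_0,t_1]$. So $f_n\to f$ uniformly there. Since $\sH\ge0$,
\[
0\le\lim_n\int_{t_0}^{t_1}\ip{K\rho_n}{f_n}=\int_{t_0}^{t_1}\ip rf=\gamma\int\|f\|^2+W(q^{t_1}).
\]
Let $\gamma\downarrow0$. The histories $q^{t_1}$ of such $f$ are dense in $X$ and $W$ is continuous, so $W\ge0$.
\end{proof}

\subsection{Outgoing waves}
In the variables \eqref{vwa} we have $\theta=\gamma w+A(\varphi)$, and \eqref{H} takes the two forms
\begin{equation}\label{H2}
\sH=\frac12\|f\|^2+\frac\gamma2\bigl(\|w\|^2+\|v\|^2\bigr)+W(\varphi)
=\frac12\|f\|^2+\frac\gamma2\|a\|^2+\ip\theta v .
\end{equation}
From the second form, for $\widetilde U=(\widetilde u,\widetilde p,\psi(0),\widetilde\theta,\psi)\in\cE$,
\[
D\sH(U)\widetilde U=\ip{f}{K\widetilde u+\widetilde p}+\ip{w}{\widetilde\theta}+\ip{a}{\gamma\psi'-DA(\varphi)\psi}-\ip{\theta}{\psi'} .
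\]
So \eqref{weak} with $R=I_V\rho$ states that, for all $\widetilde u\in\D(K)$ and $\psi\in X$,
\begin{gather}
\frac{\dd}{\dd t}\ip{\widetilde u}{Ju}=-\ip{K\widetilde u}{f}+\ip{\widetilde u}{J\rho},\label{W1}\\
\partial_tq=f,\qquad\partial_t\varphi=w,\label{W2}\\
\frac{\dd}{\dd t}\bigl[\ip{p}{\psi(0)}+\ip\theta\psi\bigr]=\ip{\theta}{\psi'}+\ip{a}{DA(\varphi)\psi-\gamma\psi'} .\label{W3}
\end{gather}
In particular $\varphi$ is continuous in $X$ and continuously differentiable in $Y$.

\begin{proof}[Proof of Theorem \ref{thm:gen}(a)]
Property (E1) follows from \eqref{H} and the NPDC. Let $(u,f)$ be the solution from Lemma \ref{lem:tdd}, and set
\[
U(t)=(u(t),-P(t),q(t),\theta^t,q^t),\qquad\theta^t(s)=\dot P(t-s).
\]
This path is continuous in $\cE$ and starts from rest. Since $Ku-P=f$, the two meanings of $f$ agree. By \eqref{nonlin}, $\theta^t=\gamma v+A(q^t)$, where $v(s)=f(t-s)$. Hence $w=v$ and $a=0$.

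Now \eqref{W1} is \eqref{uq}, and \eqref{W2} is clear. Integration by parts gives
\[
-\ip{P(t)}{\psi(0)}+\ip{\theta^t}{\psi}=\int_0^\infty\ip{P(t-s)}{\psi'(s)}\,\dd s .
\]
The time derivative of the right side is $\ip{\theta^t}{\psi'}$, which is \eqref{W3}. Finally, by \eqref{H2} and the energy identity \eqref{duh} for \eqref{mild},
\[
\sH(U(t))=\frac12\|f(t)\|^2+\int_{-\infty}^t\ip{\dot P}{f}=\int_{-\infty}^t\ip{K\rho}{f}.\qedhere
\]
\end{proof}

\subsection{Global dynamics of the extended system}
Let $A$ be semilinear and satisfy the NPDC, and let $\gamma>0$. We begin with two consequences of the formula
\begin{equation}\label{ftc}
M(\varphi_1)-M(\varphi_0)=\int_0^1DM\bigl(\varphi_0+\lambda(\varphi_1-\varphi_0)\bigr)(\varphi_1-\varphi_0)\,\dd\lambda .
\end{equation}
Take $\varphi_0=\varphi$ and $\varphi_1=S_\sigma\varphi$, divide by $\sigma$, and let $\sigma\downarrow0$. Since $M$ commutes with $S_\sigma$, we find
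\begin{equation}\label{Mprime}
M(\varphi)\in X,\qquad M(\varphi)'=DM(\varphi)\varphi' .
\end{equation}
Thus $M:X\to X$ and $n(\varphi):=M(\varphi)(0)$ are Lipschitz on bounded sets. Similarly, \eqref{ftc} and \eqref{W2} give
\begin{equation}\label{Mdot}
\partial_tM(\varphi)=DM(\varphi)w\quad\text{in }Y .
\end{equation}

For $h\in H$, the functions $\varphi_\epsilon(s)=(\epsilon-s)_+h$ tend to $0$ in $X$. So $M(\varphi_\epsilon)\to0$ uniformly, and $W(\varphi_\epsilon)=\epsilon\ip{\Gamma h}{h}+o(\epsilon)$. Hence
\[
\Gamma+\Gamma^\T\ge0,\qquad\Sigma:=1+\gamma^{-1}(\Gamma+\Gamma^\T)\ge1 .
\]
Let $\sH_0$ be \eqref{H} with $M=0$.

\begin{proposition}\label{prop:H0}
The system with Hamiltonian $\sH_0$ is quadratic.
\end{proposition}
\begin{proof}
Give $\cH=H\oplus Y\oplus Y$ the norm $\|(f,w,v)\|^2=\|f\|^2+\gamma\|w\|^2+\gamma\ip{\Sigma v}{v}$. Then $\sH_0=\frac12\|\cK_0U\|^2$, where
\[
\cK_0U=\bigl(Ku+p,\ \gamma^{-1}(\theta+\Gamma\varphi'),\ -\varphi'\bigr),\qquad\D(\cK_0)=\cE .
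\]
The graph norm is equivalent to the norm of $\cE$, so $\cK_0$ is closed.

Consider triples with $f\in\D(L)$, $w,v\in X$ and $w(0)=f$. Put $\tau=\gamma\Sigma v-\Gamma^\T w$. Integration by parts gives
\[
\cK_0^\T(f,w,v)=(K^\T f,f,\tau(0),w,\tau').
\]
The image of this vector under $\cJ$ lies in $\cE$. So these triples are in the domain of $\cL_0=\cK_0\cJ\cK_0^\T$, and
\[
\cL_0(f,w,v)=\bigl(Lf-\tau(0),\ (\Sigma-1)w'-\Sigma v',\ -w'\bigr).
\]
It suffices to solve $(z-\cL_0)(f,w,v)=\Phi$ among such triples, for $z=\pm1$ and any $\Phi\in\cH$.

Make the invertible change of variables $a=w-v$, $b=w+\Sigma v$. The last two equations then prescribe $za-\Sigma a'$ and $zb+b'$ in $Y$. Extending the data by zero and taking Fourier transforms, we obtain a particular solution $w_*,v_*\in X$. To it we may add, for any $h\in H$, the homogeneous solution
\begin{align*}
z=1:&\quad w=v=\ee^{-s}h,&&\tau(0)=(\gamma+\Gamma)h,\\
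z=-1:&\quad w=\ee^{-s\Sigma^{-1}}h,\quad v=-\Sigma^{-1}w,&&\tau(0)=-(\gamma+\Gamma^\T)h .
\end{align*}
The choice $h=f-w_*(0)$ gives $w(0)=f$. The first equation then prescribes $(1+\gamma+\Gamma-L)f$ if $z=1$, and $(1+\gamma+\Gamma^\T+L)f$ if $z=-1$. Both operators are invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
\emph{Step 1: reduction to a semilinear equation.} Let $U_0$ be obtained from $U$ by replacing $\theta$ with $\theta_0=\theta-M(\varphi)$. This is a homeomorphism of $\cE$, and $\cK_0U_0=(f,w,v)$ in the notation \eqref{vwa}. Write $\Lambda=DM(\varphi)\in\mathcal B(Y)$ and $n=n(\varphi)$. By \eqref{Mprime},
\[
\ip{M(\varphi)}{\psi'}=-\ip{n}{\psi(0)}+\ip{\Lambda v}{\psi}.
\]
With \eqref{Mdot}, this shows that, given \eqref{W2}, equation \eqref{W3} is equivalent to
\begin{multline*}
\frac{\dd}{\dd t}\bigl[\ip{p}{\psi(0)}+\ip{\theta_0}{\psi}\bigr]
=\ip{\theta_0}{\psi'}-\ip{a}{(\gamma+\Gamma)\psi'}\\
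-\ip{n}{\psi(0)}+\ip{(\Lambda^\T-\Lambda)a}{\psi}.
\end{multline*}
The first line is \eqref{W3} for $\sH_0$. So $U$ is a weak solution for $\sH$ if and only if $U_0$ is a weak solution for $\sH_0$ with forcing
\[
R=I_V\rho+\mathcal N(U_0),\qquad\mathcal N(U_0)=\bigl(0,-n,0,(\Lambda^\T-\Lambda)a,0\bigr).
\]

The map $\mathcal N:\cE\to\cE$ is Lipschitz on bounded sets. By Proposition \ref{prop:H0}, Lemma \ref{lem:quad} and the contraction principle, each initial state has a unique local solution in both time directions. It depends continuously on the initial state, and it continues as long as $\|U_0\|_\cE$ stays bounded.

\emph{Step 2: the energy balance.} By \eqref{duh} and $a=w-v$,
\begin{align*}
\frac{\dd}{\dd t}\sH_0(U_0)&=\ip{f}{K\rho-n}+\ip{w}{(\Lambda^\T-\Lambda)a}\\
&=\ip{f}{K\rho-n}-\ip{\Lambda w}{v}+\ip{w}{\Lambda v}.
\end{align*}
We have $\sH(U)=\sH_0(U_0)+\ip{M(\varphi)}{v}$. Mark the values at two times by the indices $1$ and $2$. Integration by parts gives
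\[
\ip{M_2}{v_2}-\ip{M_1}{v_1}=\ip{M_2-M_1}{v_2}+\ip{n_1}{q_2-q_1}+\ip{M_1'}{\varphi_2-\varphi_1}.
\]
By \eqref{W2}, \eqref{Mprime} and \eqref{Mdot}, it follows that
\[
\frac{\dd}{\dd t}\ip{M(\varphi)}{v}=\ip{\Lambda w}{v}+\ip nf-\ip{\Lambda v}{w}.
\]
Adding the two derivatives, we obtain $\frac{\dd}{\dd t}\sH(U)=\ip{K\rho}{f}$.

\emph{Step 3: global existence.} Work on a bounded time interval. Since $\|f\|\le\sqrt{2\sH}$, the energy is bounded. By \eqref{H2} and $W\ge0$, so are $\|w\|$ and $\|v\|$. As $\partial_t\varphi=w$, the norm $\|\varphi\|_X$ is bounded too. Hence $\mathcal N(U_0)$ is bounded in $\cE$, and \eqref{est} bounds $\|U_0\|_\cE$. So the solution is global.

Uniqueness gives (E3), while (E1) and (E2) hold by Theorem \ref{thm:gen}(a).
\end{proof}

\subsection{Absence of incoming waves}
For a general law we show directly that the energy of the incoming wave cannot increase.

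\begin{proof}[Proof of Theorem \ref{thm:gen}(b)]
Let $U$ be a regular weak solution starting from rest. Put $\Lambda=DA(\varphi(t))$. Its norm in $\mathcal B(X,Y)$ is locally bounded in $t$. Differentiating \eqref{shift} gives
\begin{equation}\label{DAshift}
DA(S_\sigma\varphi)S_\sigma=S_\sigma DA(\varphi).
\end{equation}

\emph{Step 1: an equation for $a$.} By \eqref{W2}, for $t\ge t_1$,
\begin{equation}\label{char}
S_{t-t_1}\varphi(t)=\varphi(t_1)+\int_{t_1}^tS_{\tau-t_1}a(\tau)\,\dd\tau .
\end{equation}
By regularity, this path is absolutely continuous in $X$. A locally Lipschitz, Gateaux differentiable map obeys the chain rule along such a path. So by \eqref{shift} and \eqref{DAshift}, $S_{t-t_1}A(\varphi(t))$ is absolutely continuous in $Y$, with derivative $S_{t-t_1}\Lambda a$. As $t_1$ is arbitrary,
\[
(\partial_t+\partial_s)A(\varphi)=\Lambda a
\]
in the sense of distributions on $\R\times(0,\infty)$. Also $(\partial_t+\partial_s)v=-a'$.

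Since $\theta=\gamma(a+v)+A(\varphi)$, we get $(\partial_t+\partial_s)\theta=\gamma\partial_ta+\Lambda a$. Thus \eqref{W3} gives
\begin{equation}\label{aeq}
\gamma\ip{\partial_ta}{\psi}=-\gamma\ip{a}{\psi'}+\ip{a}{\Lambda\psi}-\ip{\Lambda a}{\psi}.
\end{equation}
This holds for smooth $\psi$ supported compactly in $(0,\infty)$, and by density on $X_0=\{\psi\in X:\psi(0)=0\}$. In particular $\partial_ta\in L^2_{\rm loc}(\R;X_0^*)$.

\emph{Step 2: the flux through the end point.} For $0<\epsilon<1$ let $\eta(s)=\min(s/\epsilon,1)$ and $b=(1-\eta)a$. Then $\eta a\in L^2_{\rm loc}(\R;X_0)$, and mollification in time shows that $\frac{\dd}{\dd t}\ip{a}{\eta a}=2\ip{\partial_ta}{\eta a}$. Taking $\psi=\eta a=a-b$ in \eqref{aeq},
\begin{equation}\label{flux}
\frac\gamma2\frac{\dd}{\dd t}\ip{a}{\eta a}=\gamma\ip{a'}{\eta a}+\ip{\Lambda a}{b}-\ip{a}{\Lambda b}.
\end{equation}
Fix a time at which $a\in X$, and let $\epsilon\downarrow0$. The first term on the right tends to $-\frac\gamma2\|a(0)\|^2$, where $a(0)$ is the value at $s=0$. The second tends to $0$.

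For the third, note that
\[
\epsilon b'=-a\mathbf 1_{[0,\epsilon]}+\epsilon(1-\eta)a' .
\]
Hence $\sqrt\epsilon\,\|b\|_X\le C\|a\|_X$ and $\epsilon\|b'\|^2\to\|a(0)\|^2$. Since $S_\epsilon b=0$, identity \eqref{DAshift} shows that $\Lambda b$ is supported in $[0,\epsilon]$. Therefore
\[
-\ip{a}{\Lambda b}=\epsilon\ip{b'}{\Lambda b}+O\bigl(\sqrt\epsilon\,\|a\|_X^2\bigr).
\]
By \eqref{mu}, the upper limit of the right side of \eqref{flux} is at most
\[
-\Bigl(\frac\gamma2+\mu(\varphi)\Bigr)\|a(0)\|^2\le0 .
\]
That side is also bounded by $C\|a\|_X^2$, uniformly in $\epsilon$. Integrating \eqref{flux} from a time at which $U=0$ and applying Fatou's lemma, we find that $a$ vanishes identically.

\emph{Step 3: identification.} Evaluating \eqref{char} at $s=0$ gives $\varphi(t)=q^t$, where $\partial_tq=f$. Define $P$ from this $f$ by \eqref{nonlin}. Since $a=0$, we have $\theta(t)(s)=\dot P(t-s)$.

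The computation in the proof of part (a) shows that \eqref{W3} holds with $-P$ in place of $p$. It also holds with $p$, and both start from rest, so $p=-P$. Thus $Ku=f+P$, and by \eqref{W1} the pair $(u,f)$ solves \eqref{tdd}. By Lemma \ref{lem:tdd}, $U$ is the solution constructed in part (a).
\end{proof}

\end{document}
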